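# Optimal Representation of Periodic Orbits of the Forced Rayleigh Equation in a Nonlinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many terms are needed to represent a relaxation orbit of the periodically forced Rayleigh equation with singular parameter $\varepsilon$ to uniform accuracy $\delta$. Ordinary harmonics require at least a constant multiple of $\varepsilon^{-1}\log(1/\delta)$ terms. For a period 1 orbit with two jumps, the least degree of a trigonometric rational approximant is
$$\left(\frac{2}{\pi^2}+o(1)\right)\log\frac1\varepsilon\,\log\frac1\delta$$
as $\varepsilon$ and $\delta$ tend to zero independently. We construct an explicit nonlinear time from Möbius deformations of the phase. Interpolation at points equally spaced in this time converges at half the optimal rate, and a Hankel reduction of the interpolant attains the optimal rate. The proofs rest on a continuation of the orbit to complex time that is uniform through the fold.

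## 1 Introduction

This paper concerns the efficient computation of relaxation oscillations of the forced Rayleigh equation
$$\varepsilon\ddot x+\left(\tfrac13\dot x^3-\dot x\right)+x=b\cos\omega t. \tag{1.1}$$
These oscillations alternate between slow motion and jumps of duration about $\varepsilon$, which makes them expensive to represent by harmonics.

Palit, Datta and Raut [1] studied period 1 orbits of (1.1) with $b=\varepsilon F$, and of its regular form with a large nonlinearity parameter. They proposed that a nonlinear deformation of time should allow high accuracy with few terms. Correcting a renormalization group approximation by piecewise polynomials fitted to a numerical orbit, they obtained accuracy above 98% in two examples. They gave no convergence theorem and left the smooth matching of the pieces open.

For the unforced van der Pol equation, far higher precision has been reached by Lindstedt series [2] and by Padé–Taylor stepping [3]. Robust exponential convergence of piecewise polynomials is known for linear boundary layers [4], and adaptive rational approximation is effective in practice [5, 6]. We know of no earlier result that determines the cost of a relaxation orbit jointly in the stiffness and the accuracy.

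Fix $a_0\in(0,1)$ and $\omega_0,T_0>0$, and assume
$$0<\omega\le\omega_0,\qquad |b|\omega\le a_0 .$$
This allows forcing of order one. By a *relaxation orbit* we mean a solution of period $T\le T_0$ whose velocity $y=\dot x$ satisfies $\max|y|\ge3/2$. Its *jumps* are the zeros $t_1,\dots,t_m$ of $y$ in one period. Put
$$\nu=\frac{2\pi}T,\qquad \ell=\log\frac1\varepsilon,\qquad \lambda=\frac{\pi^2}{m\ell}.$$
Let $\mathcal R_n$ consist of the quotients of two real trigonometric polynomials in $\nu t$ of degree at most $n$, with denominator free of real zeros. Let $E_n=\inf_{r\in\mathcal R_n}\|y-r\|$, in the supremum norm. An approximant $r$ also gives the position: $x(0)+\int_0^t r$ is an elementary function within $T\|y-r\|$ of $x$ on $[0,T]$.

**Theorem 1.** *For every $\eta>0$ there are $\varepsilon_0,C>0$, depending only on $\eta,a_0,\omega_0,T_0$, such that every relaxation orbit with $\varepsilon<\varepsilon_0$ has the following properties.*

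*(a) For all $n\ge0$,*
$$C^{-1}e^{-(1+\eta)\lambda n}\le E_n\le Ce^{-(1-\eta)\lambda n}.$$

*(b) For $n\ge C\ell$, the explicit interpolant $r_n\in\mathcal R_n$ in (3.5), built from $2n+1$ values of $y$, satisfies*
$$\|y-r_n\|\le C\ell\,e^{-(1-\eta)\lambda n/2}.$$

*(c) Every trigonometric polynomial of degree $n$ has error at least $C^{-1}e^{-C\varepsilon n}$.*

By (a), the least degree giving accuracy $\delta$ is
$$n(\varepsilon,\delta)=\left(\frac m{\pi^2}+o(1)\right)\log\frac1\varepsilon\,\log\frac1\delta\qquad(\varepsilon,\delta\to0), \tag{1.2}$$
with no relation required between $\varepsilon$ and $\delta$.

Section 2 describes the orbit in complex time and proves the lower bounds. Section 3 constructs the nonlinear time and proves the upper bounds. Section 4 treats the two equations of [1] and compares our results with earlier work. Section 5 concludes, and the Appendix contains the estimates for the differential equation.

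Throughout, $c,C$ are positive constants depending only on $\eta,a_0,\omega_0,T_0$, and $\varepsilon$ is small in terms of these. A relative loss in an exponent that vanishes with $\eta$ is absorbed by renaming $\eta$.

## 2 Complex Time and the Singular Rayleigh Equation

We state everything for a downward jump, where $y$ becomes negative. For an upward jump, replace $y$ by $-y$.

**Proposition 2.** *Let $0<\eta<\pi/4$. There are $A,\rho>0$ such that the following hold for small $\varepsilon$.*

*(i) $|y|\le3$ on $\mathbb R$. Downward and upward jumps alternate and are at least $c$ apart.*

*(ii) Let $t_j$ be a downward jump and $s=t-t_j$. In the annulus $A\varepsilon\le|s|\le\rho$, the function $y$ continues holomorphically*

- *from $s<0$ to a function $y_-$ on $|\arg(-s)|\le3\pi/4$, with $|y_--1|\le1$;*
- *from $s>0$ to a function $y_+$ on $|\arg s|\le\pi/2-\eta$, with $|y_++2|\le1$.*

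*On the respective real segments, $|y_--1|$ and $|y_++2|$ are at most $C(|s|^{1/2}+\varepsilon/|s|)$.*

*(iii) $y$ is holomorphic and bounded by $3$ on $|\operatorname{Re}s|\le A\varepsilon$, $|\operatorname{Im}s|\le c\varepsilon$. The same holds within distance $c$ of every real point at distance at least $\rho/2$ from all jumps.*

The proof is in the Appendix. The two sectors in (ii) overlap, and there $|y_+-y_-|\ge1$. No single-valued function can follow both continuations, and this is the source of the lower bounds.

We regard periodic functions as functions of $w=e^{i\nu t}$, so that $\operatorname{Im}t>0$ corresponds to the unit disc. Near $t_j$ we use the coordinate
$$z_j=\tan\frac{\nu(t-t_j)}2=e^{\sigma+i\varphi},$$
a Möbius map of the disc onto the upper half-plane $0<\varphi<\pi$.

### 2.1 A potential estimate

Let $\eta\le\pi/18$ and $\varphi_0=\pi/2-2\eta$. Take $\sigma_0=\log(C\varepsilon)$ and $\sigma_1=\log\rho_1$, with $C$ large and $\rho_1$ as small as we please. Apply Proposition 2 with $\eta/2$. For $\sigma_0\le\sigma\le\sigma_1$, the function $y_+$ is then defined on $0\le\varphi\le\pi/2-\eta$, and $y_-$ on $\pi/3\le\varphi\le\pi$. The function
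$$\Psi=\sqrt2\left(e^{(\sigma_0-\sigma)/2}+e^{(\sigma-\sigma_1)/2}\right)\cos\frac{\varphi-\pi/2}2$$
is positive and harmonic. It is at least $1$ on the sides $\sigma=\sigma_0$ and $\sigma=\sigma_1$.

**Lemma 3.** *Let $g$ be meromorphic near the closed disc, with $|g-y|\le e^{-L}<1$ on the circle. Let $B$ be the Blaschke product whose zeros are the poles of $g$ in the disc. Then, at each jump,*
$$-\log|B|\ge L\left(\frac{\varphi_0}\pi-\Psi\right)-C\qquad(\varphi=\varphi_0,\ \sigma_0\le\sigma\le\sigma_1). \tag{2.1}$$

*Proof.* The maximum principle gives $|gB|\le4$. Define the superharmonic functions
$$V=-\log\max\left(\tfrac14|gB|,|B|\right)+L\Psi,\qquad U_\pm=-\log\left(\tfrac17|(g-y_\pm)B|\right)+L\Psi .$$
Then $V\ge L\Psi$, and $U_\pm\ge V$ because $|y_\pm|\le3$. In the overlap,
$$\max_\pm|g-y_\pm|\ge\max\left(\tfrac12,|g|-3\right)\ge\tfrac12\max\left(1,\tfrac14|g|\right),$$
so
$$\min(U_+,U_-)\le V+\log14. \tag{2.2}$$
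Also $U_+\ge L$ on $\varphi=0$, and $U_-\ge L$ on $\varphi=\pi$.

Let $V_0$ be the minimum of $V$ on the segment $\varphi=\varphi_0$. Since $V\le-\log|B|+L\Psi$, it suffices to show $V_0\ge L\varphi_0/\pi-C$. We may assume $V_0<L/2$. On the segment, $\Psi\ge1$ within distance $\eta$ of either end. Hence the disc of radius $\eta$ about a minimum point, in the $(\sigma,\varphi)$ plane, lies in the overlap.

The minimum principle on the rectangles below and above the segment gives
$$V\ge V_0-V_0\frac{\varphi_0-\varphi}{\varphi_0},\qquad U_+\ge V_0+(L-V_0)\frac{\varphi_0-\varphi}{\varphi_0}\qquad(\varphi\le\varphi_0),$$
$$V\ge V_0-V_0\frac{\varphi-\varphi_0}{\pi-\varphi_0},\qquad U_-\ge V_0+(L-V_0)\frac{\varphi-\varphi_0}{\pi-\varphi_0}\qquad(\varphi\ge\varphi_0).$$

By (2.2), one of $U_\pm$ is at most $V_0+\log14$ at the minimum point. Suppose it is $U_+$. Average over the circle of radius $\eta$, using the bound for $U_+$ on the lower half and $U_+\ge V$ on the upper half. Superharmonicity gives
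$$\log14\ge\frac\eta\pi\left(\frac{L-V_0}{\varphi_0}-\frac{V_0}{\pi-\varphi_0}\right),$$
so $V_0\ge L(\pi-\varphi_0)/\pi-C$. If it is $U_-$, the same argument gives $V_0\ge L\varphi_0/\pi-C$. Since $\varphi_0<\pi/2$, the claim holds in both cases. ∎

### 2.2 Failure of harmonic approximation in the slow-fast system

If $g$ is a trigonometric polynomial of degree $n$, its only pole in the disc is at $w=0$. Thus $-\log|B|\le n\nu\operatorname{Im}t$. Apply (2.1) at $\sigma=\sigma_0+C$, with $C$ so large that $\Psi\le1/8$. At that point $\operatorname{Im}t=O(\varepsilon)$, so $L\le C\varepsilon n+C$. This proves Theorem 1(c).

### 2.3 The lower bound for rational functions

**Proposition 4.** *If the function $g$ of Lemma 3 has at most $n$ poles in the disc, then $L\le(1+\eta)\lambda n+C$.*

*Proof.* A pole at $z_j=\alpha$, with $\arg\alpha=\psi$, contributes $\log|(z_j-\bar\alpha)/(z_j-\alpha)|$ to $-\log|B|$. Along a line of constant $\varphi$,
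$$\int_{-\infty}^{\infty}\log\left|\frac{z_j-\bar\alpha}{z_j-\alpha}\right|d\sigma=2\min(\varphi,\psi)\,\bigl(\pi-\max(\varphi,\psi)\bigr)\le\frac{\pi^2}2. \tag{2.3}$$
Indeed, as a function of $\varphi$, the integral vanishes at $0$ and $\pi$ and has second derivative $-2\pi\delta_\psi$.

If $|\alpha|\ge\sqrt{\rho_1}$, the integral over $\sigma\le\sigma_1$ is at most $3\sqrt{\rho_1}$. The jumps are separated, so for small $\rho_1$ a given pole satisfies $|\alpha|<\sqrt{\rho_1}$ for at most one $j$.

Now integrate (2.1) in $\sigma$ and sum over the jumps. Since $\int\Psi\,d\sigma\le6$,
$$n\left(\frac{\pi^2}2+3m\sqrt{\rho_1}\right)\ge m\left[\left(\frac{L\varphi_0}\pi-C\right)(\sigma_1-\sigma_0)-6L\right].$$
Here $\sigma_1-\sigma_0=\ell-O(1)$, the ratio $\varphi_0/\pi$ equals $1/2-2\eta/\pi$, and $\rho_1$ is arbitrarily small. The claim follows. ∎

A member of $\mathcal R_n$ has at most $n$ poles in the disc, because the zeros of its denominator are symmetric about the circle. This proves the lower bound in Theorem 1(a).

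## 3 Nonlinear Time and Efficient Computation

Apply Proposition 2 with $\eta/4$, and let $d(t)$ be the distance from a real $t$ to the nearest jump. For small $c$, the function $y$ is holomorphic and bounded by $3$ on $|\operatorname{Im}t|\le\chi(\operatorname{Re}t)$, where
$$\chi(t)=\min\left\{c,\ c\varepsilon+(d(t)-A\varepsilon)_+\cot\frac\eta2\right\}.$$
Let $\Gamma$ be the image in the $w$-disc of the upper boundary of this region. It comes from a uniformly Lipschitz graph and stays at distance at least $c\varepsilon$ from the circle. Hence arc length on $\Gamma$ is a Carleson measure with bounded constant, and
$$\int_\Gamma\frac{|d\zeta|}{|\zeta-w|}\le C\ell\qquad(|w|=1). \tag{3.1}$$

For a sufficiently large fixed $D$, the curve splits into three parts:

- the *inner part*, where some $|z_j|\le D\varepsilon$, and then $\operatorname{Im}z_j\ge c\varepsilon$;
- the *sloping part*, where some $D\varepsilon\le|z_j|\le1/D$, and then $|\arg z_j-\pi/2|\le\eta$;
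- the *outer part*, where all $|z_j|\ge1/D$, and then $|w|\le1-c$.

### Step 1. The nonlinear time

For $0<p\le1$, consider the Möbius deformation of the phase
$$\vartheta_{j,p}(t)=2\arctan\frac{z_j}p,\qquad e^{i\vartheta_{j,p}}=\frac{p+iz_j}{p-iz_j},$$
taken continuous in $t$. It gains $2\pi$ per period. The function $e^{i\vartheta_{j,p}}$ is a Blaschke factor vanishing at $z_j=ip$.

Given $n$, let $K$ be the largest positive integer with $m(K+1+2M)\le n$, where $M=\lceil K/\sqrt\ell\,\rceil$. Use the scales $p=\varepsilon^{k/K}$ for $0\le k\le K$, together with $M$ further copies each of $p=\varepsilon$ and $p=1$. With $n_0=n-m(K+1+2M)$, set
$$B_n=w^{n_0}\prod_{j,p}e^{i\vartheta_{j,p}},\qquad \Theta(t)=(2n_0+1)\nu t+2\sum_{j,p}\vartheta_{j,p}(t). \tag{3.2}$$
If no such $K$ exists, take $B_n=w^n$.

The function $\Theta$ is our nonlinear time. It is analytic and increasing, gains $2\pi(2n+1)$ per period, and satisfies $e^{i\Theta}=wB_n^2$. It depends on the orbit only through $\varepsilon$, the period and the jump times.

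**Lemma 5.** *For all $n\ge0$,*
$$\beta_n:=\max_\Gamma|B_n|\le Ce^{-(1-\eta)\lambda n/2}. \tag{3.3}$$

*Proof.* On the inner part, the factor with $p=\varepsilon$ has modulus at most $e^{-c}$. On the outer part, so has the factor with $p=1$. On both parts, therefore, $|B_n|\le e^{-cK/\sqrt\ell}\le e^{-\pi^2K/(2\ell)}$.

On the sloping part,
$$-\log|e^{i\vartheta_{j,p}}|\ge\gamma(\sigma-\log p),\qquad\gamma(\sigma)=\frac12\log\frac{\cosh\sigma+\cos\eta}{\cosh\sigma-\cos\eta}.$$
The function $\gamma$ is even and decreases in $|\sigma|$. By (2.3), its integral is $\pi(\pi/2-\eta)$. The numbers $\log p$ form a grid of step $\ell/K$ on $[-\ell,0]$, and $\sigma$ is at least $\log D$ from both ends. Comparing the sum with the integral gives, for large $D$,
$$-\log|B_n|\ge\frac K\ell\int_{-\log D}^{\log D}\gamma-\gamma(0)\ge\frac K\ell\,\pi\left(\frac\pi2-2\eta\right)-C.$$
Finally, $K=(1+o(1))n/m+O(1)$ as $\varepsilon\to0$. ∎

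### Step 2. Interpolation

Sample the orbit at equal steps of the nonlinear time,
$$\Theta(\tau_k)=2\pi k,\qquad k=0,\dots,2n, \tag{3.4}$$
and define
$$r_n(t)=\sum_{k=0}^{2n}y(\tau_k)\,\frac{(-1)^k\,\nu\sin(\Theta(t)/2)}{\Theta'(\tau_k)\sin(\nu(t-\tau_k)/2)}. \tag{3.5}$$
This is the classical trigonometric rational interpolant with prescribed poles [7], for our choice of poles.

*Proof of Theorem 1(b).* Write $B_n=q/q^*$, where $q$ has degree $n$ and $q^*(w)=w^n\overline{q(1/\bar w)}$. Put
$$\Omega_n=wB_n-\frac1{B_n}=\frac{wq^2-q^{*2}}{qq^*}.$$
Its zeros are the $2n+1$ nodes $w_k=e^{i\nu\tau_k}$. The $k$th term of (3.5) is a constant multiple of $\Omega_n(w)/(w-w_k)$ and equals $y(\tau_k)$ at $w_k$. Hence $r_n\in\mathcal R_n$, and $r_nqq^*$ is the polynomial of degree at most $2n$ that interpolates $yqq^*$ at the nodes.

Let $\Gamma^*$ be the reflection of $\Gamma$ in the circle. Hermite's remainder formula gives
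$$y(w)-r_n(w)=\frac1{2\pi i}\int_{\Gamma^*-\Gamma}\frac{\Omega_n(w)}{\Omega_n(\zeta)}\,\frac{y(\zeta)\,d\zeta}{\zeta-w}.$$
We have $|\Omega_n|\le2$ on the circle and $|\Omega_n|\ge\beta_n^{-1}-\beta_n$ on $\Gamma\cup\Gamma^*$. For $n\ge C\ell$, Lemma 5 gives $\beta_n\le1/2$. By (3.1) and its reflection, the error is at most $C\ell\beta_n$. ∎

### Step 3. Reduction to the optimal degree

For a continuous $g$ on the circle, let $\mathcal H_g=(\hat g(-i-k-1))_{i,k\ge0}$ be its Hankel operator, with singular values $s_0(\mathcal H_g)\ge s_1(\mathcal H_g)\ge\cdots$. We use the Adamyan–Arov–Krein theorem [8] in two forms.

1. $s_n(\mathcal H_g)$ is the $L^\infty$ distance from $g$ to the quotients $\phi/B$, where $\phi\in H^\infty$ and $B$ is a Blaschke product of degree at most $n$.
2. There is a rational function $r_-$, vanishing at infinity and with at most $n$ poles, all in the disc, such that $\|\mathcal H_g-\mathcal H_{r_-}\|=s_n(\mathcal H_g)$.

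By Kronecker's theorem, the Hankel operator of a rational function has rank equal to its number of poles in the disc.

**Proposition 6.** *The numbers $s_n=s_n(\mathcal H_y)$ satisfy*
$$C^{-1}e^{-(1+\eta)\lambda n}\le s_n\le Ce^{-(1-\eta)\lambda n}.$$

*Proof.* In form 1 we may take $\phi$ holomorphic near the closed disc. To see this, convolve the inequality $|yB-\phi|\le\delta$ with the Poisson kernel and use the continuity of $yB$. The lower bound is then Proposition 4.

For the upper bound we use Parfenov's factorization [9]. The bilinear form of $\mathcal H_y$ on $H^2$ is
$$(\phi_1,\phi_2)\mapsto\frac1{2\pi i}\int_\Gamma y\,\phi_1\phi_2\,dw .$$
Thus $\mathcal H_y=\mathcal J^{\mathsf T}\mathcal M\mathcal J$, where $\mathcal J:H^2\to L^2(\Gamma)$ is restriction and $\mathcal M$ is multiplication by a bounded function.

Carleson's embedding theorem gives $\|\mathcal J\|\le C$. The subspace $B_kH^2$ has codimension $k$, so $s_k(\mathcal J)\le C\beta_k$. Horn's inequality for products of singular values and Lemma 5 now give
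$$\prod_{k=0}^ns_k\le C^{n+1}e^{-(1-\eta)\lambda n(n+1)/2}.$$

Let $k_0=\lfloor(1-\sqrt\eta)(n+1)\rfloor$, and divide by the lower bounds for $s_0,\dots,s_{k_0-1}$. The remaining product is at least $s_n^{\,n+1-k_0}$. Moreover,
$$n(n+1)-k_0(k_0-1)=(n+1-k_0)(n+k_0),\qquad n+1-k_0\ge\sqrt\eta\,(n+1).$$
It follows that
$$\log s_n\le C-\tfrac12\lambda(n+k_0)+\sqrt\eta\,\lambda n\le C'-(1-2\sqrt\eta)\lambda n.\qquad∎$$

*Proof of the upper bound in Theorem 1(a) for $n\ge\ell^{5/4}$.* Form the interpolant $r_{2n}$. Its error $\delta'$ is at most $C\ell e^{-(1-\eta)\lambda n}$. Apply form 2 to $g=r_{2n}$, and set
$$r=\hat r_{2n}(0)+2\operatorname{Re}r_-\in\mathcal R_n .$$
The operator $\mathcal H_{r_{2n}}-\mathcal H_{r_-}$ has rank at most $3n$ and norm at most $s_n+\delta'$. Its trace norm is therefore at most $3n(s_n+\delta')$.

Each negative Fourier coefficient of $r_{2n}-r_-$ appears on the diagonal or the first superdiagonal of this operator. Along each of these two diagonals, the sum of moduli is at most the trace norm. Hence
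$$\|y-r\|\le\delta'+12n(s_n+\delta')\le Cn\ell\,e^{-(1-\eta)\lambda n}.$$
For $n\ge\ell^{5/4}$, the prefactor satisfies $n\ell\le(n/\ell)^9\le Ce^{\eta\lambda n}$. ∎

The operator $\mathcal H_{r_{2n}}$ has finite rank, so $r_-$ is found by finite linear algebra [10]. In this range, $4n+1$ samples thus produce an approximant with the optimal rate.

### Step 4. Moderate accuracy

For $n\le\ell^{5/4}$ we separate the jumps explicitly. We use Zolotarev's theorem in the following form (see [11] for the bound). For each $N\ge0$ there is a real rational function $Z$ of type $(N,N)$ with
$$|1-\sqrt X\,Z(X)|\le4e^{-\pi^2N/\log(4/\varepsilon)}\qquad(\varepsilon^2\le X\le1). \tag{3.6}$$

*Proof of the upper bound in Theorem 1(a) for $n\le\ell^{5/4}$.* With $\theta=\nu(t-t_j)$, define the smoothed step
$$S_j=\frac{\sin\theta}{2\sqrt X},\qquad X=\sin^2\frac\theta2+\varepsilon^2\cos^2\frac\theta2 .$$
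On the real axis $|S_j|\le1$. So $\frac12Z(X)\sin\theta\in\mathcal R_{N+1}$ approximates $S_j$ within the bound (3.6).

The function $S_j$ is holomorphic off the half-lines $\operatorname{Re}\theta\in2\pi\mathbb Z$, $|\operatorname{Im}\theta|\ge2\operatorname{artanh}\varepsilon$. After decreasing $c$ in the definition of $\chi$, it is uniformly bounded between $\Gamma$ and the circle. It is also bounded on the sectors $|\arg(\pm s)|\le\pi/2-\eta/4$, $A\varepsilon\le|s|\le\rho$.

Let $\kappa_j=-3/2$ at downward jumps and $\kappa_j=3/2$ at upward jumps. By Proposition 2(ii), $y-\sum_i\kappa_iS_i$ is within $C(|s|^{1/2}+\varepsilon/|s|)$ of the same constant on both real sides of $t_j$. Subtract a bounded trigonometric polynomial of degree at most $m$ that takes these constant values at the jumps, and call the remainder $\tilde y$.

Apply the two-constants theorem on pieces of the sectors between radii $|s|/2$ and $2|s|$. This gives
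$$|\tilde y|\le C\left(|s|^{1/2}+\varepsilon/|s|\right)^c$$
on the sloping part of $\Gamma$.

Let $J=\lceil\ell^{1/3}\rceil$. Let $B$ have zeros of multiplicity $J$ at $z_j=ie^{-k}$ and $z_j=i\varepsilon e^k$, for $0\le k\le J$ and all $j$. Its degree is $O(\ell^{2/3})$. At points of $\Gamma$ with $\varepsilon e^J\le|z_j|\le e^{-J}$ for some $j$, we have $|\tilde y|\le Ce^{-cJ}$. At every other point of $\Gamma$, one of the multiple factors gives $|B|\le e^{-cJ}$. Thus $|\tilde yB|\le Ce^{-cJ}$ on $\Gamma$.

The negative-frequency part of $\tilde y$ is
$$\frac1{2\pi i}\int_\Gamma\frac{\tilde y(\zeta)\,d\zeta}{w-\zeta}=\frac1{2\pi i}\int_\Gamma\frac{B(w)-B(\zeta)}{B(w)(w-\zeta)}\,\tilde y(\zeta)\,d\zeta+\frac1{2\pi i}\int_\Gamma\frac{\tilde y(\zeta)B(\zeta)}{B(w)(w-\zeta)}\,d\zeta .$$
The first term on the right is rational, with poles among the zeros of $B$. By (3.1), the second is at most $C\ell e^{-cJ}$ on the circle. Taking twice the real part and adding the mean, we approximate $\tilde y$ within $C\ell e^{-cJ}$ by a function of degree $O(\ell^{2/3})$.

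Degrees add under summation, so we can take $N=n/m-O(\ell^{2/3})$. If this number is negative, the desired bound follows from $E_n\le3$. Otherwise,
$$E_n\le C\exp\left(-\pi^2\,\frac{n/m-C\ell^{2/3}}{\ell+\log4}\right)+C\ell e^{-c\ell^{1/3}}\le Ce^{-(1-\eta)\lambda n},$$
since $\lambda n=O(\ell^{1/4})$. This completes the proof of Theorem 1. ∎

## 4 Examples: Period 1 Relaxation Cycles

We first check that the orbits in question exist. Put
$$I(a)=\int_1^2\frac{y^2-1}{y+a}\,dy .$$

**Proposition 7.** *Let $0<\omega_-<\pi/I(-a_0)$ and $\omega_+>\pi/I(a_0)$. For all small $\varepsilon$ and all $|b|\le a_0/\omega_+$, there is $\omega\in[\omega_-,\omega_+]$ for which (1.1) has a relaxation orbit of period $2\pi/\omega$ with two jumps.*

The proof is in the Appendix.

**Example A.** The singular equation of [1] has $b=\varepsilon F$. For fixed $F$, we may take $a_0$ arbitrarily small. Proposition 7 then gives period 1 orbits at frequencies tending to $\pi/I(0)=2\pi/(3-2\log2)$. For every period 1 relaxation orbit with two jumps, the least rational degree is
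$$\left(\frac2{\pi^2}+o(1)\right)\log\frac1\varepsilon\,\log\frac1\delta .$$

**Example B.** The regular equation of [1] is
$$\ddot x+\mu\left(\tfrac13\dot x^3-\dot x\right)+x=\mu F\cos\Omega t .$$
Dividing both $t$ and $x$ by $\mu$ leaves the velocity unchanged. It produces (1.1) with $\varepsilon=\mu^{-2}$, $b=F$ and $\omega=\mu\Omega$. Under our standing assumptions, a two-jump orbit has least rational degree
$$\left(\frac4{\pi^2}+o(1)\right)\log\mu\,\log\frac1\delta .$$
For small $\delta$, it requires at least $c\mu^2\log(1/\delta)$ ordinary harmonics.

### 4.1 Discussion and comparison

The procedure of [1] and formula (3.5) both take values of the orbit as input. Formula (3.5) needs no fitted constants or hand-chosen breakpoints. It produces one analytic periodic function and reaches any accuracy at a proved rate. Its nodes crowd geometrically towards the jumps, which gives a precise counterpart of the condensation and rarefaction of data points described in [1].

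In [3], the number of Padé pieces per period was observed to grow like $\mu^{5/3}$ at fixed order and accuracy. Theorem 1 shows that a single rational function of degree proportional to $\log\mu$ suffices. Its lower bound also applies to the output of any trigonometric rational algorithm, including [5].

The constant in (1.2) is Zolotarev's constant for a step function, and geometric clustering of poles goes back to Newman [12]. What is new is that the nonlinear orbit obeys this law at every accuracy, however small $\delta$ is compared with $\varepsilon$. The sharp rates of Gonchar and Rakhmanov [13], and the recent theory in [14], concern one fixed function that continues outside a polar set. Here the function varies with $\varepsilon$, and $y_+$ is controlled only up to an angle below $\pi/2$. Lemma 3 needs only a thin overlap of the two continuations. The comparison (2.2) is modelled on the potential-theoretic value distribution of Eremenko and Sodin [15].

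The results have the following limits.

- They bound the size of a representation and the number of exact samples. They do not bound the cost of generating those samples.
- The optimality is among trigonometric rational functions. No lower bound is claimed for piecewise representations.
- We have not computed $\varepsilon_0$, so the sharp rates are not asserted at the moderate parameter values used in [1].

The scheme itself converges geometrically at every fixed $\varepsilon<1$. A fixed proportion of the zeros of $B_n$ lie at $w=0$, so Step 2 applies with $\Gamma$ a circle in the annulus where $y$ is analytic.

## 5 Conclusion

A relaxation orbit of the forced Rayleigh equation costs $\pi^{-2}\log(1/\varepsilon)\log(1/\delta)$ rational degrees per jump, to leading order. Interpolation in an explicit nonlinear time converges at half the optimal rate, and Hankel reduction removes the factor of two. The approximation arguments use only Proposition 2, so they should transfer to other analytic slow-fast systems with regular folds. The range $|b|\omega\ge1$, where canards can occur, is not covered here.

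## Appendix

Let $h=b\omega\sin\omega t$, $P=-\dot y$, $v=y-1$ and $\xi=x-b\cos\omega t-2/3$. Equation (1.1) gives
$$\varepsilon P=\xi+v^2\left(1+\frac v3\right),\qquad\dot\xi=y+h, \tag{A.1}$$
$$\varepsilon\dot P=-(y^2-1)P+y+h. \tag{A.2}$$
On the real axis $|h|\le a_0$. The real-time picture is classical [16], and we derive the estimates that we need.

### A.1 One half-cycle in real time

Start at a time $t_a$ with $P=0$ and $y=y_a\ge3/2$. By (A.2), $P$ stays positive while $y>a_0$. While $y>1$,
$$P\le\frac{y+a_0}{y^2-1}, \tag{A.3}$$
because the right side increases in time and $\dot P\le0$ wherever equality holds. Since $\varepsilon P\ge\xi$ and $\dot\xi\ge1-a_0$, the solution reaches $y=1$ at some time $t_b$. By (A.3), $t_b-t_a\ge c$.

For $0\le v\le1/2$, equation (A.2) gives $\frac d{dt}(\varepsilon P^2)\le CP=-C\dot v$. Integrate from $v=\varepsilon^{1/3}$, where (A.3) applies, to $v=0$. The result is
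$$0<\xi(t_b)=\varepsilon P(t_b)\le C\varepsilon^{2/3}.$$

Put $y_1=(1+a_0)/2$. After $t_b$, and while $y\ge y_1$, we have $\varepsilon P\ge c(t-t_b)+\frac23v^2$. Once $t-t_b\ge\varepsilon^{2/3}$, this is at least $c(\varepsilon^{2/3}+v^2)$. Hence $y$ reaches $y_1$ within time $O(\varepsilon^{2/3})$, with $\xi=O(\varepsilon^{2/3})$.

From there on, (A.1) in the fast time is a regular perturbation of
$$Y'=-\tfrac13(Y-1)^2(Y+2).$$
So $y$ vanishes at a time $t_*=t_b+O(\varepsilon^{2/3})$, and $y(t_*+\varepsilon\tau)\to Y(\tau)$, where $Y(0)=0$. The convergence is uniform on a complex neighbourhood of each compact real interval. This proves the first assertion of Proposition 2(iii).

Write $s=t-t_*$. On $[t_b,t_*]$ we have $\xi=O(\varepsilon^{2/3})$ and $\varepsilon P\ge v^2/2$, whence $|v|\le2\varepsilon/|s|$. Shortly before $t_b$, (A.1) and (A.3) give $v^2\le C\varepsilon/v+C|s|$. Since $\varepsilon^{1/3}\le|s|^{1/2}+\varepsilon/|s|$, these bounds combine to
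$$|v|\le C\left(|s|^{1/2}+\varepsilon/|s|\right)\qquad(-c\le s<0). \tag{A.4}$$
Before $t_b$ we also have
$$v^2(1+v/3)\ge-\xi\ge(1-a_0)(t_b-t)-C\varepsilon^{2/3}.$$
Thus, at any fixed distance before the jump, $v$ is bounded below and $P$ is bounded.

At $s=A'\varepsilon$, with $A'$ large and then $\varepsilon$ small, both $|y+2|$ and $\varepsilon P$ are arbitrarily small. From then on, while $P>0$, we have $\varepsilon\dot P\le-\frac54P-\frac12$. Hence $P$ vanishes at a time $t_a'=t_*+O(\varepsilon\ell)$. Meanwhile $y$ falls by at most the value of $\varepsilon P$ at $s=A'\varepsilon$. Therefore $y(t_a')=-2+o(1)$.

The argument repeats with $(y,h)$ replaced by $(-y,-h)$. On a relaxation orbit, periodicity then shows that all extrema are $\pm2+o(1)$. This proves Proposition 2(i).

### A.2 Continuation after the jump and along the slow branches

Suppose that at a real time $t_0$ we have $1+c\le|y(t_0)|\le5/2$ and $\varepsilon|P(t_0)|$ is small. Follow the ray $t_0+re^{i\alpha}$, with $|\alpha|\le\pi/2-\eta/2$. As long as $y$ stays near $y(t_0)$, we have $\operatorname{Re}(e^{i\alpha}(y^2-1))\ge c$. Then (A.2) gives $\varepsilon\,d|P|/dr\le-c|P|+C$, so
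$$|P|\le|P(t_0)|e^{-cr/\varepsilon}+C,\qquad|y-y(t_0)|\le C\left(\varepsilon|P(t_0)|+r\right). \tag{A.5}$$
Thus $y$ does stay near $y(t_0)$ up to a radius independent of $\varepsilon$, and it is holomorphic in the resulting sector.

Taking $t_0$ on a slow branch proves the second assertion of Proposition 2(iii). Taking $t_0=t_*+A'\varepsilon$ gives $y_+$, for $A$ large and $\rho$ small. For real $s>0$, (A.1) and (A.5) give
$$|y_++2|\le C\left(s+\varepsilon^{2/3}+e^{-cs/\varepsilon}\right)\le C\left(s^{1/2}+\varepsilon/s\right).$$

### A.3 Continuation through the fold

It remains to construct $y_-$. By conjugation we need only consider the upper half-plane. We reach $s=Re^{i\varphi}$, for $\pi/4\le\varphi\le\pi$, along the segment from $-2R$. These segments depend continuously on their endpoints, so continuation along all of them defines a holomorphic function. After division by $R$, they lie in a compact subset of $\{\zeta\ne0:\pi/4\le\arg\zeta\le\pi\}$. Their direction angles $\alpha$ lie in $[0,\pi/6]$.

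If no suitable $A$ and $\rho$ existed, there would be a sequence of failing segments with $\varepsilon\to0$, $R\to0$ and $R/\varepsilon\to\infty$. We show that, along a subsequence, $y$ continues along these segments and $v\to0$ uniformly on them. We may assume that $1+h(t_*)\to\kappa\ge1-a_0$, and that one of the following three cases holds.

**Case 1: $R/\varepsilon^{2/3}\to\infty$.** Put $\zeta=s/R$, $V=v/\sqrt R$, $\Xi=\xi/R$, $Q=\sqrt R\,P$ and $\beta=\varepsilon R^{-3/2}\to0$. Then
$$\beta Q=\Xi+V^2(1+v/3),\qquad\Xi'=y+h,\qquad\beta Q'=-V(2+v)Q+y+h .$$
By A.1, $\Xi(-2)\to-2\kappa$. The first equation bounds $V(-2)$ below, so $Q(-2)$ is bounded by (A.3). Hence $V(-2)\to\sqrt{2\kappa}$.

On the segment, $\arg(e^{i\alpha}\sqrt{-\kappa\zeta})\in[-3\pi/8,\pi/6]$. As long as $V$ is within a small fixed distance of $\sqrt{-\kappa\zeta}$, we therefore have $\operatorname{Re}(e^{i\alpha}V(2+v))\ge c$. The third equation then keeps $Q$ bounded, the second gives $\Xi=\kappa\zeta+o(1)$, and the first gives $V=\sqrt{-\kappa\zeta}+o(1)$. So the estimate persists to the end of the segment, and $v=O(\sqrt R)$.

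**Case 2: $R/\varepsilon^{2/3}$ has a positive finite limit.** Put $\zeta=\varepsilon^{-2/3}s$, $V=\varepsilon^{-1/3}v$ and $\Xi=\varepsilon^{-2/3}\xi$. By (A.1) and (A.4), $V$ and $\Xi$ are bounded on compact subsets of $\zeta<0$. A subsequence therefore converges to a solution of
$$V'=-\Xi-V^2,\qquad\Xi'=\kappa .$$
The limit is regular for $\zeta<0$. It has $V\ge0$ for $\zeta\le-C$, because $t_*-t_b=O(\varepsilon^{2/3})$.

Write $V=\Phi'/\Phi$ with $\Phi>0$. Then $\Phi''=-\Xi\Phi$, and $\Phi$ is bounded as $\zeta\to-\infty$. Hence $\Phi$ is a multiple of $\operatorname{Ai}(-\kappa^{-2/3}\Xi)$. All zeros of the Airy function are real, so the limit has no pole on the segments. Continuous dependence gives the continuation, with $v=O(\varepsilon^{1/3})$.

**Case 3: $R/\varepsilon^{2/3}\to0$.** Put $\zeta=s/R$ and $W=\varepsilon/(Rv)$. While $y$ stays bounded, $\xi=O(\varepsilon^{2/3})$, so
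$$W'=1+\frac v3+\frac{\xi R^2}{\varepsilon^2}W^2=1+\frac v3+o(1)W^2 .$$
Start from $W(0)=-\varepsilon/R$ and move backwards along the real axis. While $-3\le W<0$, we have $-1\le v<0$, and hence $\frac12\le W'\le1+o(1)$.

These bounds therefore persist to $\zeta=-2$, and they give $|v|\le2\varepsilon/(R|\zeta|)$. Dominated convergence yields $W(-2)\to-2$. On the complex segment, as long as $W$ is near $\zeta$, we have $v=O(\varepsilon/R)$ and $W'=1+o(1)$. So $W=\zeta+o(1)$ throughout, and $v\to0$.

Together with (A.4), this proves Proposition 2. ∎

### A.4 Proof of Proposition 7

Take $t_a=0$ and $y_a\in[2-\gamma_0,2+\gamma_0]$, with $\gamma_0$ small and fixed. The time $t_a'$ is the first positive zero of $P$. Both it and the zero at $t_a$ are simple, so $t_a'$ depends continuously on $(y_a,\omega)$.

By (A.3),
$$t_b\ge\int_1^{y_a}\frac{y^2-1}{y+a_0}\,dy .$$
By (A.2), $1\le(\varepsilon\dot P+(y^2-1)P)/(y-a_0)$ on $[0,t_b]$. Integrating, with one integration by parts, gives
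$$t_b\le\int_1^{y_a}\frac{y^2-1}{y-a_0}\,dy+\frac{\varepsilon P(t_b)}{1-a_0}.$$
The last term is $O(\varepsilon^{2/3})$, and $t_a'=t_b+o(1)$. Hence $\omega t_a'-\pi$ is negative at $\omega_-$ and positive at $\omega_+$. Also, $y_a+y(t_a')=y_a-2+o(1)$ has opposite signs at $y_a=2\pm\gamma_0$.

The Poincaré–Miranda theorem gives a common zero of these two functions. At that zero, $(y,P)(\pi/\omega)=-(y,P)(0)$. Since $h(t+\pi/\omega)=-h(t)$, the velocity $y$ changes sign under a shift by $\pi/\omega$. It therefore has period $2\pi/\omega$ and two jumps, and (A.1) recovers a periodic $x$. ∎

## References

[1] A. Palit, D. P. Datta and S. Raut, Efficient computation of periodic orbits of forced Rayleigh equation in the framework of novel asymptotic structures, arXiv:2109.10694.

[2] P. Amore, J. P. Boyd and F. M. Fernández, High order analysis of the limit cycle of the van der Pol oscillator, arXiv:1711.09978.

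[3] P. Amore, Computing the solutions of the van der Pol equation to arbitrary precision, arXiv:2111.12198.

[4] C. Schwab and M. Suri, The $p$ and $hp$ versions of the finite element method for problems with boundary layers, *Math. Comp.* 65 (1996).

[5] P. J. Baddoo, The AAAtrig algorithm for rational approximation of periodic functions, arXiv:2008.05446.

[6] Y. Nakatsukasa and L. N. Trefethen, Applications of AAA rational approximation, arXiv:2510.16237.

[7] V. N. Rusak, *Rational Functions as an Apparatus of Approximation* (in Russian), Minsk, 1979.

[8] V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003, Chapters 1 and 4.

[9] O. G. Parfenov, Estimates of the singular numbers of the Carleson embedding operator, *Mat. Sb.* 131 (1986).

[10] K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, *Internat. J. Control* 39 (1984).

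[11] B. Beckermann and A. Townsend, On the singular values of matrices with displacement structure, *SIAM J. Matrix Anal. Appl.* 38 (2017).

[12] D. J. Newman, Rational approximation to $|x|$, *Michigan Math. J.* 11 (1964).

[13] A. A. Gonchar and E. A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, *Mat. Sb.* 134 (1987).

[14] L. Baratchart, H. Stahl and M. Yattselev, $n$-th root optimal rational approximants to functions with polar singular set, arXiv:2405.16308.

[15] A. E. Eremenko and M. L. Sodin, Distribution of values of meromorphic functions and meromorphic curves from the standpoint of potential theory, *St. Petersburg Math. J.* 3 (1992).

[16] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum, 1980.
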